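\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\def\div{{\rm div}}

\title{\sc On the number of algebraic limit cycles for Li\'enard
differential systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Li\'enard system $\dot{x}=y$, $\dot{y}=-f(x)y-g(x)$,
where $f$ and $g$ are real polynomials of degrees $m$ and $n$. Let
$H(m,n)$ be the largest number of limit cycles that such a system
can have on an invariant curve $(y+P(x))^2=Q(x)$.

We determine $H(m,n)$ for all $m$ and $n$. It equals
$\lfloor m/2\rfloor$ if $n\geq 2m+1$, and
$\min\{n-m-1,\lfloor (n-1)/4\rfloor\}$ if $m+2\leq n\leq 2m$, except
that $H(3,5)=0$. It is zero otherwise. We also bound the number of
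all algebraic limit cycles, whatever their degree, by a polynomial in
$m$ and $n$ whenever $n$ is even or $n\leq 2m$. For even $n>2m$ the
bound is $\lfloor m/2\rfloor$ and it is attained.
\end{abstract}

\section{Introduction \label{sect1}}

This work deals with the {\em Li\'enard system}
\begin{equation}
\dot{x}=y, \quad \dot{y}=-f(x)\,y-g(x), \label{eq1}
\end{equation}
where $f$ and $g$ are real polynomials of degrees $m\geq 0$ and
$n\geq 1$, with leading coefficients $f_m$ and $g_n$. The pair $(m,n)$
is the {\em type} of the system. We write $X$ for its vector field and
$\div=-f(x)$ for its divergence.

If $\gamma$ is a periodic orbit of period $T$, we abbreviate
$\int_0^T h(\gamma(t))\,dt$ to $\oint_\gamma h$. A periodic orbit with
$\oint_\gamma\div\neq 0$ is isolated, and it is then called a {\em
hyperbolic limit cycle}.

An algebraic curve $F(x,y)=0$ is {\em invariant} if $XF=kF$ for a
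polynomial $k$, its {\em cofactor}. A limit cycle is {\em algebraic}
if it lies on such a curve. It is {\em hyperelliptic} if we can take
\begin{equation}
F=(y+P(x))^2-Q(x), \qquad P,Q\in\mathbb{R}[x]. \label{hyp}
\end{equation}
We denote by $H(m,n)$ the largest number of limit cycles on an
invariant curve (\ref{hyp}), over all systems of type $(m,n)$.

Our tool is the following result of Giacomini and Grau, which we state
for algebraic curves.

\begin{theorem} {\sc \cite{GG}} \
Let $F=0$ be an invariant algebraic curve with cofactor $k$, where $F$
has no multiple factors. Then $\oint_\gamma k=\oint_\gamma\div$ for
every periodic orbit $\gamma$ contained in the curve. \label{thGG}
\end{theorem}

In \cite{GG} this identity is used to replace $\div$ by
$\div+w(\div-k)$, with $w$ a free constant. The value $w=-3$, which
gives $3k-2\,\div$, is found there to prove hyperbolicity in three
families of quadratic systems. We use the same two combinations to
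count cycles. For system (\ref{eq1}) both are polynomials in $x$ of
small degree. The first one,
\[ \ell:=\div-k, \]
has zero integral on an algebraic limit cycle, so it vanishes
somewhere on it. The second one, $3k-2\,\div$, turns out to vanish at
both ends of every hyperelliptic limit cycle.

As an illustration, take Wilson's system \cite{Wilson}, of type
$(2,5)$:
\[ f=\mu(x^2-1), \qquad g=x+\frac{\mu^2}{16}\,x^3(x^2-4), \qquad
0<\mu<2. \]
It has the invariant curve (\ref{hyp}) with $P=\mu x(x^2-4)/4$ and
$Q=4-x^2$, whose cofactor is $k=-\mu x^2/2$. The oval of this curve is
a periodic orbit lying over $[-2,2]$. The polynomial
$3k-2\,\div=\mu(x^2-4)/2$ vanishes at the ends of this interval and is
negative inside, so the oval is a stable hyperbolic limit cycle.
\medskip

Bounding the number of algebraic limit cycles in terms of the degree
of the system is a restricted form of Hilbert's 16th problem, see
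\cite{LRS,Zhang}. Its difficulty is that the degree of the curve is
not controlled by that of the system. A uniform bound for all limit
cycles has been announced in \cite{OpenAI}; we do not use it. For
quadratic systems, averages of cofactors have been applied to this
problem in \cite{GaGi,CaoLlibre}.

For Li\'enard systems, Odani \cite{Odani} excluded algebraic limit
cycles when $n\leq m$. \.{Z}o\l\c{a}dek \cite{Zoladek} studied the
other types through the branches of the curve at infinity and singled
out the curves (\ref{hyp}). The problem of finding $H(m,n)$ was then
taken up in \cite{CGLZ,LlZh,YuZh,LCY,QY}. Liu, Chen and Yang
\cite{LCY} determined the types with $H(m,n)>0$, and in particular
showed that $H(3,5)=0$. The best estimates known to us are those of
Qian and Yang \cite{QY}. Their lower bounds are the values in Theorem
\ref{thH} below. Their upper bounds match these when $n=2m-1$, $n=2m$
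or $n>2m+1$. For $m+2\leq n\leq 2m-2$ their upper bound is
$\lfloor (n+1)/4\rfloor$, which leaves a gap of order $m$ when $n$ is
close to $m$, and for $n=2m+1$ they give only the lower bound.

We close these gaps, so that $H(m,n)$ is known for every type. This
does not by itself bound the number of algebraic limit cycles, because
irreducible invariant curves of higher degree in $y$ exist, as Demina
\cite{Demina} showed. Our second result is an explicit bound which
allows curves of any degree. It covers all the types with $n$ even or
$n\leq 2m$.

Section \ref{sect2} states the two results and proves the upper
bounds. Section \ref{sect3} shows that the values of $H(m,n)$ are
attained by hyperbolic limit cycles. Of the results quoted above, only
Theorem \ref{thGG} is used in the proofs.

\section{Main results \label{sect2}}

\begin{theorem}
We have
\[
H(m,n)=\left\{\begin{array}{ll}
0 & \mbox{if } n\leq m+1 \mbox{ or } (m,n)=(3,5),\\[1mm]
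\min\left\{n-m-1,\left\lfloor\frac{n-1}{4}\right\rfloor\right\} &
\mbox{if } m+2\leq n\leq 2m,\ (m,n)\neq(3,5),\\[1mm]
\left\lfloor\frac{m}{2}\right\rfloor & \mbox{if } n\geq 2m+1.
\end{array}\right.
\]
These values are attained by hyperbolic limit cycles. If $n\neq 2m+1$,
all the hyperelliptic limit cycles of a system lie on a single curve
{\rm (\ref{hyp})}. \label{thH}
\end{theorem}

\begin{theorem}
Let us consider a system {\rm (\ref{eq1})} of type $(m,n)$.
\begin{itemize}
\item[{\rm (a)}] If $n\leq m+1$, it has no algebraic limit cycle.
\item[{\rm (b)}] If $m+2\leq n\leq 2m$, its algebraic limit cycles lie
on one irreducible curve, and there are at most
$(n-m-1)\lfloor (m+1)/2\rfloor$ of them.
\item[{\rm (c)}] Assume that $n>2m+1$ and that either $n$ is even or
$g_n>0$; or else that $n=2m+1$ and $f_m^2\leq 4(m+1)g_n$. Then there
are at most $\lfloor m/2\rfloor$ algebraic limit cycles, and this bound
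is attained for every type with $n\geq 2m+1$.
\end{itemize}
\label{thA}
\end{theorem}

We do not claim that (b) is sharp. For odd $n\geq 2m+1$ outside the
hypotheses of (c), we obtain no bound for the algebraic limit cycles
which are not hyperelliptic.
\medskip

We recall two standard facts. First, the orbits of (\ref{eq1}) are
graphs over the $x$--axis in each half-plane $y>0$ and $y<0$, and they
cross $y=0$ transversally. Hence a periodic orbit $\gamma$ consists of
one upper arc and one lower arc over an interval $I_\gamma=[s,s']$, and
it surrounds the segment $(s,s')\times\{0\}$. In particular, two
periodic orbits which are not nested have disjoint intervals.

Second, a system with a limit cycle has no nonconstant rational first
integral. Indeed, an orbit spiralling to the cycle meets a transversal
segment infinitely often. A rational first integral is therefore
constant on this segment, and so on an open set.

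We work in the field of complex Puiseux series in decreasing powers of
$x$. We write $\deg u$ for the leading exponent of $u$, and $u=O(x^a)$
if $\deg u\leq a$. Note that $u'/u$ equals $(\deg u)/x$ plus terms of
degree less than $-1$.

\begin{lemma}
Let $F$ be a product of distinct irreducible real polynomials, each of
which vanishes on a limit cycle. Then $F=0$ is invariant and its
cofactor $k$ depends only on $x$. Up to a constant factor,
$F=\prod_{i=1}^N(y-y_i)$ with $N\geq 2$, where the $y_i$ are distinct
nonzero Puiseux series which solve
\begin{equation}
y\,y'+f\,y+g=0. \label{abel}
\end{equation}
Moreover,
\begin{equation}
k=-Nf-\sum_{i=1}^N y_i'=g\sum_{i=1}^N\frac{1}{y_i}, \qquad
\frac{(y_i-y_j)'}{y_i-y_j}=\frac{g}{y_i\,y_j} \quad (i\neq j).
\label{cof}
\end{equation}
\label{lemroots}
\end{lemma}
{\em Proof.} An irreducible factor $F_1$ shares infinitely many zeros
with $XF_1$, so it divides $XF_1$. Hence $XF=kF$, and the degree of $k$
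in $y$ is at most one. Let $a(x)y^N$ be the leading term of $F$ in $y$
and let $k_1(x)$ be the coefficient of $y$ in $k$. The terms in
$y^{N+1}$ give $a'=k_1a$, so $k_1=0$ and $a$ is constant. A closed
curve is not a graph, so each factor has degree at least two in $y$.

Setting $y=y_i$ in $XF=kF$ gives (\ref{abel}), and $y_i\neq 0$ because
$g\neq 0$. Thus $-f-y_i'=g/y_i$ and $X(y-y_i)=(-f-y_i')(y-y_i)$. These
two identities give (\ref{cof}). \bbox
\medskip

If $\deg y_i=\alpha$, the three terms of (\ref{abel}) have degrees
$2\alpha-1$ (or less, if $\alpha=0$), $\alpha+m$ and $n$. The largest
of them must occur at least twice. This determines the leading terms
of the $y_i$ in the next two proofs, as in \cite{Zoladek,Demina}.

\begin{proposition}
Assume that $n\leq 2m$ and that {\rm (\ref{eq1})} has an algebraic
limit cycle. Then all its algebraic limit cycles lie on one irreducible
curve $F=0$. The polynomial $\ell=\div-k$ of this curve has degree
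$n-m-1\geq 1$. Moreover, there is $W\in\mathbb{R}[x]$ such that, for
every $c\in\mathbb{R}$, the graph $y=W(x)+c$ meets $F=0$ in at most
$m+1$ points. \label{proplow}
\end{proposition}
{\em Proof.} Put $r=n-m$. The Puiseux solutions of (\ref{abel}) are of
two kinds,
\[ {\rm I}:\ y=-\frac{f_m}{m+1}\,x^{m+1}+\cdots, \qquad
{\rm II}:\ y=-\frac{g_n}{f_m}\,x^{r}+\cdots. \]
For two solutions of kind I we have $g/(y_iy_j)=O(x^{-2})$, so their
difference has degree $0$ by (\ref{cof}). For two solutions of kind II
the quotient $g/(y_iy_j)$ would have degree $2m-n\geq 0$, which is
impossible for a logarithmic derivative. So there is at most one
solution of kind II.

Let $F$ be irreducible and vanish on a limit cycle. Suppose that all
its roots are of kind I. Their mean $\bar y$ is a polynomial, and the
differences $y_i-\bar y$ are $O(1)$ and have zero sum. By (\ref{cof}),
$k/(Ng)=1/\bar y+O(x^{-3(m+1)})$. The polynomial $k\bar y/N-g$ is then
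$O(x^{n-2m-2})$, so it is zero. Since $k/N=-f-\bar y'$, we obtain
$X(y-\bar y)=(k/N)(y-\bar y)$. Thus $F/(y-\bar y)^N$ is a nonconstant
rational first integral, a contradiction.

Therefore $F$ has the solution of kind II as a root, and this makes $F$
unique. Call this root $y_1$. The other $N-1\geq 1$ roots are of kind
I. By (\ref{cof}),
\[ \ell=y_1'-\sum_{i=2}^N\frac{g}{y_i}
=\frac{g_n}{f_m}\,\big((N-1)(m+1)-r\big)\,x^{r-1}+\cdots, \]
and the displayed coefficient is not zero because $r\leq m$. So the
polynomial $\ell$ has degree $r-1$. It cannot be a nonzero constant, by
Theorem \ref{thGG}.

Being unique, $y_1$ is fixed by complex conjugation and by the changes
of determination of the fractional powers of $x$. It is thus a real
Laurent series, and so is the mean of $y_2,\ldots,y_N$. Let $W$ be the
polynomial part of this mean. In
\[ F(x,W+c)=\prod_{i=1}^N(W+c-y_i), \]
the first factor has degree $m+1$ and the other ones are $O(1)$. This
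polynomial in $x$ has degree at most $m+1$, and it is not zero because
$F$ is irreducible and $N\geq 2$. \bbox
\medskip

Reductions to curves of degree two in $y$, such as the following one,
go back to \cite{Zoladek}. We give a short proof of the form we need.

\begin{proposition}
Under the hypotheses of Theorem {\rm \ref{thA}(c)}, all the algebraic
limit cycles lie on a single curve {\rm (\ref{hyp})}. For any system
with $n>2m+1$, the same holds for all the hyperelliptic limit cycles.
\label{prophigh}
\end{proposition}
{\em Proof.} Let $F$ be as in Lemma \ref{lemroots}. It suffices to show
that $N=2$, assuming for the second assertion that the factors of $F$
have the form (\ref{hyp}). Put $\nu=(n+1)/2$.

Let $n=2m+1$. Then $y_i=sx^\nu+\cdots$ with $\nu s^2+f_ms+g_n=0$. By
hypothesis the other root of this equation is $\bar s$, which may
coincide with $s$. If two of the $y_i$ had the same $s$, then by
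(\ref{cof}) their difference would have degree $g_n/s^2=\nu\bar s/s$.
This degree is real and less than $\nu$, so $\bar s=-s$ and $f_m=0$,
which is false. Hence $N=2$.

Let $n>2m+1$. Then $y_i=\pm sx^\nu+\cdots$ with $\nu s^2=-g_n$, and by
(\ref{cof}) two roots with the same sign differ by a series of degree
$-\nu$. We claim that each sign occurs the same number $j$ of times.
If $n$ is even, then $\nu$ is not an integer, and if $g_n>0$, then $s$
is not real. In both cases the claim holds because $\sum y_i$ is a real
polynomial. For a factor of the form (\ref{hyp}), the two roots differ
by $2\sqrt{Q}$, which has nonnegative degree, so their signs are
opposite.

Let $a$ and $b$ be the means of the two groups of roots, and set
\[ \sigma=\frac{1}{j}\sum y_i=a+b, \qquad
\pi=\frac12\Big(\sigma^2-\frac{1}{j}\sum y_i^2\Big), \qquad
k_0=\frac{k}{j}. \]
These are polynomials. In each group the deviations from the mean are
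$O(x^{-\nu})$ and have zero sum. Hence $\pi=ab+O(x^{-2\nu})$ and
\[ \frac{k_0}{g}=\frac1a+\frac1b+O(x^{-5\nu})
=\frac{\sigma}{\pi}+O(x^{-5\nu}). \]
As $\deg(g\pi)=4\nu-1$, the polynomial $k_0\pi-g\sigma$ has negative
degree, so it is zero. From (\ref{cof}) we have $k_0=-2f-\sigma'$, and
summing (\ref{abel}) over the roots gives
$\pi'=\sigma\sigma'+f\sigma+2g$. These three identities say that
$F_0=y^2-\sigma y+\pi$ satisfies $XF_0=k_0F_0$. The rational first
integral $F/F_0^j$ must be constant. Since $F$ has no multiple factors,
$j=1$. \bbox
\medskip

We now turn to an irreducible invariant curve (\ref{hyp}). Substituting
$y=-P\pm\sqrt{Q}$ in (\ref{abel}) and (\ref{cof}) gives the known
formulas \cite{Zoladek}
\begin{equation}
f=P'+\frac{PQ'}{2Q}, \qquad g=\frac{Q'\,(P^2-Q)}{2Q}, \qquad
k=-\frac{PQ'}{Q}. \label{fgk}
\end{equation}
Since $f$ is a nonzero polynomial, $P\neq 0$ and every root of $Q$ is a
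root of $P$. Comparing degrees,
\begin{equation}
\deg P=m+1, \qquad \deg(P^2-Q)=n+1. \label{degs}
\end{equation}
Put $R=Q/P^2$ and $D=P'-PQ'/Q$. Then $D$ is a polynomial of degree at
most $m$, and
\begin{equation}
\ell=\frac{PR'}{2R}, \qquad 3k-2\,\div=2D. \label{comb}
\end{equation}

\begin{proposition}
Let $t\geq 1$ be the number of limit cycles on an invariant curve {\rm
(\ref{hyp})}. Then $2t\leq m$. If $n\leq 2m$, then also $t\leq n-m-1$,
$4t+1\leq n$ and $(m,n)\neq(3,5)$. \label{propup}
\end{proposition}
{\em Proof.} The curve is irreducible, since it contains a closed
orbit. Let $\gamma$ be one of the cycles and $I_\gamma=[s,s']$. Over
$(s,s')$ its two arcs are the two roots $-P\pm\sqrt{Q}$. They have
opposite signs, so $Q>P^2$ there. Both tend to zero at $s$, so
$P(s)=Q(s)=0$. By (\ref{fgk}), $2g=-kP-Q'$, and therefore
$Q'(s)=-2g(s)\neq 0$. The same holds at $s'$. Thus the $t$ intervals
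are disjoint, and their $2t$ ends are simple roots of $Q$.

At a simple root of $Q$ the polynomial $PQ'/Q$ takes the value $P'$, so
$D$ vanishes. Hence $2t\leq m$, unless $D=0$. If $D=0$, then $P=cQ$
for a constant $c\neq 0$. With $q=Q-c^{-2}$, formulas (\ref{fgk}) give
\[ X(y+cq)=-\tfrac{c}{2}\,Q'\,(y+cq), \qquad
X(2y+cq)=-c\,Q'\,(2y+cq). \]
Then $(y+cq)^2/(2y+cq)$ is a rational first integral, which is
impossible.

Assume now that $n\leq 2m$. By Proposition \ref{proplow},
$\deg\ell=n-m-1$. By Theorem \ref{thGG}, $\ell$ has a root inside each
of the $t$ intervals, so $t\leq n-m-1$.

Consider the $t-1$ open gaps between consecutive intervals, and let $u$
be the number of those which contain a root of $P$. In each of the
other gaps, $R$ has no zeros or poles and tends to $-\infty$ at both
ends. So $R'$ vanishes there, and so does $\ell$ by (\ref{comb}). This
gives
\begin{equation}
t+(t-1-u)\leq n-m-1. \label{c1}
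\end{equation}
By (\ref{degs}), $P^2$ and $Q$ have the same leading term, so $Q>0$ for
large $|x|$. On the other hand, $Q<0$ just to the left of the first
interval and just to the right of the last one. Hence $Q$, and with it
$P$, has a further root on each side, and
\begin{equation}
2t+u+2\leq m+1. \label{c2}
\end{equation}
Adding (\ref{c1}) and (\ref{c2}) we get $4t+1\leq n$.

Finally, let $(m,n)=(3,5)$. Then $t=1$ and $P$ has four simple roots
$a<s<s'<b$. The multiplicities of $a$ and $b$ in $Q$ are odd and add up
to $6$. Since $\deg(P^2-Q)=6$, the roots of $P^2$ and of $Q$ have the
same sum. The multiplicities $(5,1)$ would give $3a=s+s'+b$, and
$(1,5)$ would give $3b=a+s+s'$, both false. So they are $(3,3)$ and
$a+b=s+s'$. After a translation, $P$ and $Q$ are even, and $f$ and $g$
are odd. The system is then reversible with respect to the line $x=0$,
which the cycle crosses twice. All nearby orbits are closed, a
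contradiction. \bbox
\medskip

{\em Proof of Theorems {\rm \ref{thH}} and {\rm \ref{thA}}.} A system
of type $(0,1)$ has constant nonzero divergence, and hence no periodic
orbit. The other cases of Theorem \ref{thA}(a) follow from Proposition
\ref{proplow}.

To prove Theorem \ref{thA}(b), let $F$, $\ell$ and $W$ be as in
Proposition \ref{proplow}. Call an algebraic limit cycle {\em minimal}
if it surrounds no other one. The minimal cycles have disjoint
intervals, and each of these contains a root of $\ell$ by Theorem
\ref{thGG}. So there are at most $n-m-1$ minimal cycles. Choose a point
inside each of them. Every algebraic limit cycle surrounds one of these
points. The graph $y=W(x)+c$ through such a point meets every cycle
around it at least twice. Hence at most $\lfloor (m+1)/2\rfloor$
algebraic limit cycles surround it, and (b) follows.

The bound in Theorem \ref{thA}(c) follows from Propositions
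\ref{prophigh} and \ref{propup}. The upper bounds in Theorem \ref{thH}
follow from Theorem \ref{thA}(a) and Proposition \ref{propup}, and its
last assertion from Propositions \ref{proplow} and \ref{prophigh}.
That the bounds are attained is Theorem \ref{threal} below. \bbox

\section{Hyperbolic limit cycles which attain the bounds \label{sect3}}

Hyperelliptic limit cycles in the required numbers were constructed in
\cite{YuZh,QY}. We give a self-contained construction in which
hyperbolicity is read off from the sign of $3k-2\,\div$, as in
\cite{GG}.

Let $P\neq 0$ and $Q\neq P^2$ be real polynomials such that $Q$ is not
constant and every root of $Q$ is a root of $P$. Then (\ref{fgk})
defines polynomials $f$, $g$ and $k$. A direct computation shows that
(\ref{hyp}) is invariant with cofactor $k$, and the type of the system
is given by (\ref{degs}).

\begin{lemma}
Let $s<s'$ be simple roots of $Q$ such that $Q>P^2$ and $D\neq 0$ on
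$(s,s')$. Then the oval of {\rm (\ref{hyp})} over $[s,s']$ is a
hyperbolic limit cycle. \label{lemhyp}
\end{lemma}
{\em Proof.} On this oval $y\neq 0$, except at $(s,0)$ and $(s',0)$,
where $g=-Q'/2\neq 0$. So it is a periodic orbit $\gamma$. By Theorem
\ref{thGG} and (\ref{comb}),
\[ \oint_\gamma\div=\oint_\gamma(3k-2\,\div)=2\oint_\gamma D\neq 0. \]
\bbox
\medskip

For $n\leq 2m$ we describe $P$ and $Q$ by their roots. A {\em
configuration of order} $\rho\geq 1$ is a finite set of distinct real
points $x_i$, with integer {\em weights} $e_i\geq -2$, whose moments
$\mu_l=\sum e_ix_i^l$ satisfy
\[ \mu_0=\mu_1=\cdots=\mu_{\rho-1}=0, \qquad \mu_\rho\neq 0. \]
We associate with it $P=\prod(x-x_i)$ and $Q=\prod(x-x_i)^{e_i+2}$.
Then
\[ R=\prod(x-x_i)^{e_i}=1-\frac{\mu_\rho}{\rho}\,x^{-\rho}+\cdots,
\qquad D=-P\varphi, \qquad \varphi=\sum\frac{e_i+1}{x-x_i}. \]
If there are $M$ points, the system has type $(M-1,2M-\rho-1)$.

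Two consecutive points $s<s'$ of weight $-1$ form a {\em good pair} if
$R>1$ on $(s,s')$ and $\varphi\neq 0$ on $[s,s']$. By Lemma
\ref{lemhyp}, each good pair gives a hyperbolic limit cycle. A {\em
negative pole} is a point of weight $-2$ near which $R<0$. For a set
$S$ of negative poles, we let $\varphi_S$ be the sum $\varphi$ with the
terms of $S$ omitted.

By Vandermonde's determinant, at least $\rho+1$ points have nonzero
weight, and the Jacobian of $(\mu_1,\ldots,\mu_{\rho-1})$ with respect
to any $\rho-1$ of them is invertible. So a small change in these
moments can be undone by slightly moving $\rho-1$ such points. We call
this {\em restoring the moments}.

\begin{lemma}
Let $S$ be a set of $t$ negative poles such that $\varphi_S(p)\neq 0$
for all $p\in S$. Then there is a configuration of the same order with
$t$ more points and at least $t$ good pairs. \label{lemsplit}
\end{lemma}
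{\em Proof.} Replace each $p\in S$ by the two points $p\pm\sqrt{\eta}$,
of weight $-1$, with $\eta>0$ small. The moments are polynomials in
$\eta$ and in the positions of the original points. By the implicit
function theorem, they can be restored analytically in $\eta$. Near $p$
we then have $R=h(x)/((x-p)^2-\eta)$, with $h$ negative and bounded
away from zero. So $R>1$ between the two new points. Points of weight
$-1$ do not contribute to $\varphi$, so $\varphi$ is close to
$\varphi_S$ near $p$. \bbox

\begin{theorem}
Let $t\geq 1$ be the value given for $H(m,n)$ in Theorem {\rm
\ref{thH}}. Then some system of type $(m,n)$ has $t$ hyperbolic limit
cycles on one curve {\rm (\ref{hyp})}. If $n\geq 2m+1$, it can be
chosen to satisfy the hypotheses of Theorem {\rm \ref{thA}(c)}.
\label{threal}
\end{theorem}
{\em Proof.} We treat the two ranges of $n$ separately.
\medskip

\noindent {\em The types with $n\geq 2m+1$.}
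\medskip

Here $t=\lfloor m/2\rfloor$. Put $\alpha=m+1-2t\geq 1$ and
$\beta=n+1-2t>\alpha$, and take
\[ P=x^\alpha\prod_{i=1}^{2t}(x-i), \qquad
Q=-C\,x^\beta\prod_{i=1}^{2t}(x-i), \]
with $C>0$. By (\ref{degs}) the type is $(m,n)$. For large $C$ we have
$Q>P^2$ on the $t$ intervals $(2i-1,2i)$, and $D=(\alpha-\beta)P/x$
does not vanish on them. So Lemma \ref{lemhyp} applies. Moreover
$g_n>0$. If $n=2m+1$, then $f_m=2(m+1)$ and $g_n=(m+1)(1+C)$, so that
$f_m^2<4(m+1)g_n$.
\medskip

\noindent {\em The types with $m+2\leq n\leq 2m$.}
\medskip

Put $\rho=2m+1-n$, $r=n-m$ and $t_0=\lfloor\rho/2\rfloor$. We need a
configuration of order $\rho$ with $m+1=\rho+r$ points and $t$ good
pairs. Since $n=2r+\rho-1$, the inequalities $t\leq n-m-1$ and
$4t+1\leq n$ read
\begin{equation}
t\leq r-1, \qquad 2t-t_0\leq r-1. \label{room}
\end{equation}

We start from $R=(T-1)/(T+1)$, where $T$ is the Chebyshev polynomial of
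degree $\rho$. This is a configuration of order $\rho$ on the $\rho+1$
points $\cos(i\pi/\rho)$, $0\leq i\leq\rho$. The point $1$ has weight
$1$, the point $-1$ has weight $(-1)^\rho$, and the interior points
have weights $2(-1)^i$. As $R\leq 0$ on $(-1,1)$, there are $t_0$
negative poles.

Let $\varphi^*$ be the part of $\varphi$ given by the points of
positive weight. Then $\varphi^*=T'/(T-1)+Z'/Z$, where $Z$ has a simple
root at each of these points. With $x=\cos\theta$, we can take
$Z=\sin\theta\,\sin(\rho\theta/2)$ for even $\rho$ and
$Z=\sin(\theta/2)\sin(\rho\theta/2)$ for odd $\rho$. At a negative pole
$p$ we have $T'(p)=0$ and $\cos(\rho\theta/2)=0$. Therefore
\begin{equation}
\varphi^*(p)=-\frac{p}{1-p^2} \quad (\rho \mbox{ even}), \qquad
\varphi^*(p)=-\frac{1}{2(1-p)} \quad (\rho \mbox{ odd}). \label{star}
\end{equation}
We now choose a set $S$ of $t$ negative poles.
\medskip

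{\em Case $t\leq t_0$.} For $p\in S$ we have
$\varphi_S(p)=\varphi^*(p)-\sum 1/(p-p')$, where $p'$ runs over the
negative poles outside $S$. If $\rho$ is odd, we take the $t$ largest
ones, and then $\varphi_S<0$ on $S$. If $\rho$ is even, we take the
$\lceil t/2\rceil$ largest and the $\lfloor t/2\rfloor$ smallest. The
negative poles are symmetric about $0$, so for each $p\in S$ the
nonzero terms in this formula have the same sign. Hence
$\varphi_S(p)\neq 0$, except when $\rho=2t$, $t$ is odd and $p=0$.
\medskip

{\em Case $t>t_0$.} Let $j=t-t_0$. We raise the weight of the point $1$
to $1+2j$, and add the points $1-\varepsilon,\ldots,1-j\varepsilon$
with weight $-2$, where $\varepsilon>0$ is small. This keeps $\mu_0=0$
and changes the other moments by $O(\varepsilon)$. We restore them by
moving original points other than $1$. The new points are negative
poles, because they lie just to the left of the zero of odd order of
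$R$ at $1$. Let $S$ consist of all $t$ negative poles.

At a new pole $1-i\varepsilon$ we have
$\varphi_S=-(2j+2)/(i\varepsilon)+O(1)\neq 0$. At an old pole $p$, the
value of $\varphi_S$ tends to $\varphi^*(p)-2j/(1-p)$ as
$\varepsilon\to 0$. By (\ref{star}) this limit is negative for odd
$\rho$. For even $\rho$ it vanishes only if $2p=-4j/(2j+1)$. This is
impossible, because $2p$ is an algebraic integer. So $\varphi_S$ has no
zero on $S$ for small $\varepsilon$.
\medskip

After splitting the points of $S$ there would be $\rho+1+t$ points in
the first case and $\rho+1+2t-t_0$ in the second. By (\ref{room}) this
is at most $\rho+r$. Before splitting, we make up the difference by
adding points $b$ of weight $0$, all large and positive. They do not
change $R$, and they add the small negative quantity $\sum 1/(p-b)$ to
each $\varphi_S(p)$. So the nonzero values remain nonzero, and a zero
value becomes nonzero if at least one point is added. Lemma
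\ref{lemsplit} now gives the required configuration, unless $\rho=2t$,
$t$ is odd and $r=t+1$.
\medskip

\noindent {\em The types $(3t,4t+1)$ with $t$ odd.}
\medskip

These are the types which remain, and $t\geq 3$ because $(3,5)$ is
excluded. We have to remove the zero of $\varphi^*$ at the pole
$p_0=0$. Choose a negative pole $p_1\neq 0$ and split only this one, as
in Lemma \ref{lemsplit}. The points then depend analytically on $\eta$,
and we use a dot for the derivative at $\eta=0$. We have
\[ \frac{\dot R}{R}=-\sum\frac{e_i\,\dot x_i}{x-x_i}
+\frac{1}{(x-p_1)^2}=O(x^{-\rho}). \]
At $\eta=0$ there are $\rho+1$ points and $R'/R=O(x^{-\rho-1})$, so
$R'/R$ is a nonzero constant multiple of $1/P$. It follows that
\[ v:=\frac{\dot R}{R'}=a+bx+\frac{\kappa}{x-p_1} \]
for some constants $a$, $b$ and $\kappa\neq 0$. Comparing residues
gives $\dot x_i=-v(x_i)$ for $x_i\neq p_1$.

Let $\psi(\eta)$ be the value of $\varphi^*$ at $p_0$, where all the
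points move with $\eta$. Then $\psi(0)=0$ and
\begin{align*}
\dot\psi&=\sum_{e_i>0}(e_i+1)\,\frac{v(p_0)-v(x_i)}{(p_0-x_i)^2}\\
&=b\,\varphi^*(p_0)
-\kappa\,\frac{\varphi^*(p_0)-\varphi^*(p_1)}{(p_0-p_1)^2}
=\frac{\kappa\,\varphi^*(p_1)}{p_1^2},
\end{align*}
which is not zero by (\ref{star}).

Fix a small $\eta>0$. Then $\varphi^*$ does not vanish at any of the
$t-1$ remaining negative poles. Nor does it vanish on the closed
interval bounded by the new pair, inside which $R>1$. We split the
remaining poles as in Lemma \ref{lemsplit}, with a much smaller
parameter. The function $\varphi$ of the resulting configuration is a
small perturbation of $\varphi^*$, so we obtain $t$ good pairs. There
are $\rho+1+t=m+1$ points, as required. \bbox

\end{document}
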